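# Higher rank lattices on Kähler threefolds: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantat and Zeghib proved that a holomorphic action of an irreducible higher rank lattice on a compact Kähler threefold comes, up to finite index, from a connected group of automorphisms or from an affine action on a torus. We give a short proof. It rests on the fact that the weight polytope of the action on $H^{1,1}$ is a triangle, and it needs no classification of Lie algebras, representations, surfaces or lattices.

**Résumé.** Nous donnons une preuve courte du théorème de Cantat et Zeghib sur les actions holomorphes des réseaux de rang supérieur en dimension trois. Elle repose sur le fait que le polytope des poids de $H^{1,1}$ est un triangle.

**Contents.** 1. Introduction. 2. Hodge theory and rigidity. 3. Invariant subsets of Kazhdan groups. 4. The triangle of weights. 5. Construction of the torus. 6. The group and the lattice. 7. Complement: connected groups.

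## 1. Introduction

### 1.1. Zimmer's program in Kähler geometry

Margulis superrigidity describes the linear representations of higher rank lattices. Zimmer's program asks for an analogous description of their actions on compact manifolds of small dimension.

Throughout, $M$ is a connected compact Kähler manifold of dimension $3$. Its automorphism group is a complex Lie group, with identity component $\mathrm{Aut}(M)^0$. Actions that factor through $\mathrm{Aut}(M)^0$ can be studied by Lie theory. The difficulty is to understand the others.

### 1.2. Examples: quotients of tori

If $E$ is an elliptic curve, $\mathrm{SL}_3(\mathbf Z)$ acts on $E^3$. If $E=\mathbf C/\mathcal O_k$, where $\mathcal O_k$ is the ring of integers of an imaginary quadratic field $k$, so does $\mathrm{SL}_3(\mathcal O_k)$. More examples are obtained by dividing by a finite group of homotheties and blowing up the singular points.

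**Definition 1.1.** An action $\rho:\Gamma\to\mathrm{Aut}(M)$ is a **Kummer example** if there are a bimeromorphic morphism $\pi:M\to M_0$ onto an orbifold, a finite orbifold cover $\epsilon:A\to M_0$ by a complex torus, and a morphism $\eta:\Gamma\to\mathrm{Aut}(A)$, such that $\rho(\gamma)$ and $\eta(\gamma)$ induce the same transformation of $M_0$ for every $\gamma$.

### 1.3. Conventions on groups

A property holds **virtually** if it holds for a subgroup of finite index. A point or a cohomology class is **periodic** if its orbit is finite. A lattice in a semi-simple group $G$ without compact factor is **irreducible** if its image in $G/N$ is dense for every closed normal subgroup $N$ of positive dimension. Lattices in locally isomorphic groups are **commensurable** if their images are commensurable under some identification of the adjoint groups.

### 1.4. Main results

Our purpose is to prove the main theorem of [CZ1].

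**Theorem A** (Cantat, Zeghib). *Let $G$ be a connected semi-simple real Lie group of real rank at least $2$, with finite center and no nontrivial compact factor. Let $\Gamma\subset G$ be an irreducible lattice and $\rho:\Gamma\to\mathrm{Aut}(M)$ a morphism. Suppose that $\rho(\Gamma)$ is not virtually contained in $\mathrm{Aut}(M)^0$. Then:*

1. *$\rho$ is virtually a Kummer example;*
2. *either $G$ is locally isomorphic to $\mathrm{SL}_3(\mathbf R)$ and $\Gamma$ is commensurable to $\mathrm{SL}_3(\mathbf Z)$, or $G$ is locally isomorphic to $\mathrm{SL}_3(\mathbf C)$ and $\Gamma$ is commensurable to $\mathrm{SL}_3(\mathcal O_k)$ for an imaginary quadratic field $k$;*
3. *the torus $A$ is isogenous to the cube of an elliptic curve.*

As in [CZ1], a list of manifolds follows by Lie theory.

**Theorem B.** *Suppose that a lattice in a connected almost simple Lie group of real rank at least $2$ acts holomorphically on $M$ with infinite image. Then the action is virtually a Kummer example, or $M$ is one of the following: a bundle $\mathbb P(\mathcal E)$ with $\mathcal E$ of rank $2$ over $\mathbb P^2$, the product of $\mathbb P^2$ with a curve, the space $\mathbb P^3$, or the smooth quadric $Q_3$.*

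The quadric, on which the lattices of $\mathrm{SO}(2,3)$ act, is missing from Theorem B of [CZ1]. It also contradicts the last assertion of that theorem, on the possible groups $G$. It does appear in [CZ2].

### 1.5. Organization of the paper

Section 2 collects classical tools. The proof of Theorem A then has four steps.

(1) Section 3 shows that the proper analytic subsets invariant under a Kazhdan group consist of points and disjoint projective planes.

(2) Section 4 shows that each vertex of the weight polytope of $H^{1,1}(M,\mathbf R)$ carries a nef class, and that any three vertices add up to zero. So the polytope is a triangle. This gives property (T), and a nef class of positive volume whose product with every periodic class of type $(1,1)$ or $(2,2)$ vanishes.

(3) In Section 5, such a class yields a Kähler form outside an invariant analytic set. We contract the set and extend the form. The resulting orbifold is flat by Yau's theorem.

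(4) Only then do we identify $G$ and $\Gamma$. Once the torus is available, this follows from Wedderburn's theorem (Section 6).

Section 7 deduces Theorem B.

### 1.6. Notes and references

The general plan, from cohomology to a contraction and then to Yau's theorem, is that of [CZ1]. There, the representation on $H^{1,1}$ is determined by going through the real simple Lie algebras, and the integral and nef classes are located inside it. The contraction uses the classification of surfaces, deformations of divisors and relative dynamical degrees. The conclusion requires an orbifold version of the Demailly–Păun criterion and the classification of lattices in $\mathrm{SL}_3(\mathbf R)$. All these steps disappear here, and the real and complex cases are treated together.

The closest work, and the most concise earlier proof that we know, is [CZ2], which covers all dimensions $n\geq3$ for almost simple $G$. It constructs a $G$-invariant subcone of the nef cone, studies its eigenvectors by representation theory and the Hodge index theorem, and takes the contraction from [CZ1]. We replace the invariant cone by Poincaré recurrence and the representation theory by Proposition 4.2. The negativity needed for the contraction becomes one more application of the Hodge index theorem. For actions of $\mathbf Z^2$, Zhong [Zho] obtains torus quotients from the Kähler minimal model program, except for rationally connected threefolds.

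Several ideas are borrowed. The use of nef eigenclasses with the Hodge index theorem is due to Dinh and Sibony [DS]. Pairing their sum with periodic classes comes from the work of Zhang (see [Zha], and also [CZ2]). In Section 3, the arguments with jets, tangent cones and the intersection form of a surface are taken from [CZ1, CZ2]. Lemma 4.1 uses Selberg's classical recurrence argument, Lemma 5.1 adapts Boucksom's treatment of the non-Kähler locus [Bo], and Lemma 5.3 uses Miyaoka's extension of Kähler metrics across a point [Mi]. No result of the papers cited in this subsection is assumed.

## 2. Hodge theory and rigidity

### 2.1. Automorphisms

**Theorem 2.1** (Fujiki [Fu], Lieberman [Li]). *If $X$ is a compact Kähler manifold, the stabilizer in $\mathrm{Aut}(X)$ of a Kähler class is virtually contained in $\mathrm{Aut}(X)^0$.*

### 2.2. Nef classes

Put $W=H^{1,1}(M,\mathbf R)$ and write $xyz=\int_M x\wedge y\wedge z$. By Poincaré duality, we identify $x\wedge y$ with the linear form $z\mapsto xyz$ on $W$. A class is **nef** if it lies in the closure of the Kähler cone. Nef classes span $W$, and a product of three nef classes is nonnegative. We fix a Kähler form $\omega$, with class $\kappa$.

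**Lemma 2.2.** *Let $x$ be nef, and let $y,z\in W$ satisfy $xy^2\ge0$, $xz^2\ge0$ and $xyz=0$. Then $x\wedge y$ and $x\wedge z$ are linearly dependent. If $x$ is Kähler, $y$ and $z$ are linearly dependent.*

*Proof.* Let $q(w)=xw^2$. If $x$ is Kähler, $q$ has signature $(1,\dim W-1)$ by the Hodge index theorem. By continuity, $q$ has at most one positive eigenvalue when $x$ is nef. It is therefore negative definite on a subspace of codimension at most $1$ in $W/\ker q$. Since $q\geq0$ on the span of $y$ and $z$, their images in $W/\ker q$ are dependent. Finally, $\ker q$ is the kernel of $w\mapsto x\wedge w$, and is zero if $x$ is Kähler. ∎

**Theorem 2.3** (Demailly, Păun [DP, Theorem 0.5]). *Let $\theta$ be a smooth closed real $(1,1)$-form whose class $\alpha$ is nef, with $\alpha^3>0$. There are a proper analytic subset $Z\subset M$, a number $\delta>0$ and a smooth function $\varphi$ on $M\setminus Z$ such that*

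$$\theta+i\partial\bar\partial\varphi\ge\delta\omega\ \text{ on } M\setminus Z,\qquad \varphi\to-\infty\ \text{ along } Z. \tag{2.1}$$

### 2.3. Property (T)

A **Kazhdan group** is a discrete group with property (T). We use the following facts (see [BHV]).

- Lattices in almost simple groups of real rank at least $2$ are Kazhdan groups. So are finite index subgroups of Kazhdan groups.
- A morphism from a Kazhdan group to $\mathrm O(1,m)$ has relatively compact image.
- A morphism from a Kazhdan group to an abelian group has finite image. So does a morphism to $\mathrm{PGL}_2(\mathbf C)$, by [GHW].

Call a group **small** if every morphism from a Kazhdan group into it has finite image. Subgroups and extensions of small groups are small. Hence the following groups are small: virtually solvable groups, $\mathrm{GL}_2(\mathbf C)$, the stabilizer of a line in $\mathrm{GL}_3(\mathbf C)$, and the automorphism groups of $\mathbf C$, of $\mathbf C^*$ and of compact Riemann surfaces.

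### 2.4. Superrigidity

Let $G$ and $\Gamma$ be as in Theorem A, and let $\mathfrak g$ be the Lie algebra of $G$. Replacing $G$ by a finite cover and $\Gamma$ by its preimage changes neither $\rho(\Gamma)$ nor the image of $\Gamma$ in the adjoint group. We may thus assume that $G$ covers the algebraically simply connected linear group $G_{sc}$ with Lie algebra $\mathfrak g$.

**Theorem 2.4** (Margulis, Borel). *Let $h:\Gamma\to\mathrm{GL}_N(\mathbf Z)$ have infinite image. There are a continuous representation $\hat h:G\to\mathrm{GL}_N(\mathbf R)$ and a finite index subgroup $\Gamma'\subset\Gamma$ such that:*

*(a) $h(\gamma)=\hat h(\gamma)c(\gamma)$ on $\Gamma'$, where $c$ is a morphism into a compact group $C\subset\mathrm{GL}_N(\mathbf R)$ that centralizes $\hat h(G)$;*

*(b) $\hat h(G)$ lies in the Zariski closure of $h(\Gamma'')$ for every finite index subgroup $\Gamma''\subset\Gamma$;*

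*(c) $\hat h$ has finite kernel.*

Here is how this follows from the usual statements. On a finite index subgroup, $h$ has torsion free image, so it factors through a lattice of $G_{sc}$. Then (a) is the superrigidity theorem ([Ma], in the form of [Mo, Theorem 16.1.4]). Assertion (b) is Borel's density theorem for the graph of $c$, which is a lattice in $G\times C$: its Zariski closure contains all noncompact simple factors [Mo, §4.5]. For (c), note that $h(\Gamma')$ is discrete and unbounded, $C$ is compact, and $C\cap\hat h(G)$ is central in $\hat h(G)$, hence finite. So $\hat h(\Gamma')$ is discrete and unbounded. If $\hat h$ killed a simple factor, irreducibility would make $\hat h(\Gamma')$ dense in the connected group $\hat h(G)$, a contradiction.

## 3. Invariant subsets of Kazhdan groups

In this section, $\Gamma$ is any Kazhdan group acting holomorphically on $M$ with infinite image.

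### 3.1. Fixed points

**Lemma 3.1.** *No finite index subgroup of $\Gamma$ fixes both a point $p\in M$ and a line in $T_pM$.*

*Proof.* Otherwise, since the stabilizer of a line is small, some finite index subgroup $\Gamma'$ is tangent to the identity at $p$. This subgroup acts nontrivially on the connected manifold $M$. So there is a least degree $d\ge2$ in which the Taylor series at $p$ of one of its elements differs from that of the identity. The terms of degree $d$ define a nonzero morphism from $\Gamma'$ to a complex vector space. Its image is infinite and abelian, which is impossible. ∎

### 3.2. Curves and surfaces

**Proposition 3.2.** *A proper $\Gamma$-invariant analytic subset $Z\subset M$ is a finite disjoint union of points and of smooth surfaces isomorphic to $\mathbb P^2$.*

*Proof.* When a Kazhdan group acts on a compact analytic set of dimension at most $1$, all points are periodic. Indeed, a finite index subgroup preserves each irreducible component and acts on its normalization through a small group.

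It follows that *every periodic point $p$ of $Z$ is isolated in $Z$*. Otherwise, the projectivized tangent cone of $Z$ at $p$ is a nonempty algebraic subset of $\mathbb P(T_pM)$, of dimension at most $1$, invariant under the stabilizer of $p$. Its points are periodic, contradicting Lemma 3.1.

The union of the singular locus of $Z$ and of its one-dimensional components is invariant and has dimension at most $1$. Its points are periodic and not isolated in $Z$, so it is empty. Thus $Z$ is a disjoint union of points and smooth surfaces, and these surfaces contain no periodic point.

Let $S$ be one of the surfaces. Its stabilizer preserves the intersection form on $H^{1,1}(S,\mathbf R)$, of signature $(1,m)$, so its image has compact closure. This closure preserves the nef cone of $S$, hence its interior, and averaging gives an invariant Kähler class. By Theorem 2.1, a finite index subgroup of $\Gamma$ acts on $S$ through the connected complex Lie group $L=\mathrm{Aut}(S)^0$.

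An $L$-orbit of dimension $1$ receives a nonconstant holomorphic map from $\mathbf C$. It is therefore $\mathbb P^1$, $\mathbf C$, $\mathbf C^*$ or an elliptic curve, and its automorphism group is small. So an $L$-orbit of dimension at most $1$ would consist of periodic points. Hence all $L$-orbits are open, and $S$ is homogeneous.

By the Borel–Remmert theorem [BR], a homogeneous compact Kähler manifold is the product of a torus and a flag manifold. So $S$ is a torus, the product of $\mathbb P^1$ with an elliptic curve, $\mathbb P^1\times\mathbb P^1$, or $\mathbb P^2$. In the first three cases $L$ is small, and every point of $S$ would be periodic. ∎

## 4. The triangle of weights

From now until the end of Section 6, we work under the hypotheses of Theorem A.

### 4.1. The action of $G$

Let $h(\gamma)=\rho(\gamma^{-1})^*$ be the action on $H^2(M,\mathbf R)$. It preserves the integral lattice, and its image is infinite by Theorem 2.1. Theorem 2.4 provides an action $\hat h$ of $G$ on $H^2(M,\mathbf R)$. By assertion (b), it preserves the Hodge decomposition and the product $xyz$. It also fixes every periodic vector of $W$ and every periodic linear form on $W$.

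Let $\mathfrak a\subset\mathfrak g$ be a maximal $\mathbf R$-split abelian subalgebra, so that $\dim\mathfrak a\ge2$. It is diagonalizable over $\mathbf R$ in every representation of $G$. Write
$$W=\bigoplus_\chi W_\chi$$
for the weight decomposition, and let $\Pi\subset\mathfrak a^*$ be the convex hull of the weights. By invariance of the product,

$$x\in W_\chi,\quad y\in W_{\chi'},\quad z\in W_{\chi''},\quad xyz\neq0\quad\Longrightarrow\quad\chi+\chi'+\chi''=0. \tag{4.1}$$

The weights span $\mathfrak a^*$. Indeed, suppose that $a\in\mathfrak a$ acts trivially on $W$. Then $\exp(a)$ fixes $\kappa$, so it preserves the definite hermitian form $\int_M\sigma\wedge\bar\sigma\wedge\kappa$ on $H^{2,0}(M)$. Being diagonalizable with positive eigenvalues, it is trivial on $H^{2,0}(M)$, hence on $H^2(M,\mathbf R)$. By assertion (c), $a=0$.

Since $G$ is semi-simple, the weights, counted with multiplicity, add up to zero. So their affine span is $\mathfrak a^*$, and $\Pi$ has at least $\dim\mathfrak a+1\ge3$ vertices.

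### 4.2. Nef eigenclasses

**Lemma 4.1.** *If $\chi$ is a vertex of $\Pi$, then $W_\chi$ contains a nonzero nef class.*

*Proof.* Choose $a\in\mathfrak a$ with $\chi(a)>\chi'(a)$ for all other weights $\chi'$. On $W$, the operators $e^{-n\chi(a)}\hat h(\exp na)$ converge to the projection $p_\chi$ onto $W_\chi$.

Apply Poincaré recurrence to the action of $\exp(a)$ on the finite measure space $G/\Gamma'$, and to shrinking neighborhoods of the base point. This gives elements
$$\gamma_j=u_j\exp(n_ja)\,u_j'\in\Gamma',\qquad u_j\to1,\quad u_j'\to1,\quad n_j\to+\infty.$$
The operators $c(\gamma_j)=\hat h(\gamma_j)^{-1}h(\gamma_j)$ preserve $W$ and lie in a compact group. After extraction, they converge on $W$ to an invertible operator $c_\infty$. Hence
$$e^{-n_j\chi(a)}\,h(\gamma_j)\longrightarrow p_\chi\circ c_\infty\quad\text{on }W.$$
The limit preserves the nef cone and maps $W$ onto $W_\chi$. Since nef classes span $W$, one of them has a nonzero image. ∎

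**Proposition 4.2.** *The rank of $G$ is $2$, and $\Pi$ is a triangle whose vertices satisfy $\chi_1+\chi_2+\chi_3=0$. If $v_i\in W_{\chi_i}$ are nonzero nef classes, then $v_1v_2v_3>0$.*

*Proof.* Take any three distinct vertices $\chi_1,\chi_2,\chi_3$, and nonzero nef classes $v_i\in W_{\chi_i}$. Since $v_1$ and $v_2$ are independent, Lemma 2.2 with $x=\kappa$ shows that $v_1\wedge v_2\ne0$. Likewise $v_1\wedge v_3\neq0$. By (4.1), these two linear forms are supported on different weight spaces, so they are independent. Lemma 2.2 with $x=v_1$ now gives $v_1v_2v_3>0$, and (4.1) gives $\chi_1+\chi_2+\chi_3=0$.

Thus every vertex other than $\chi_1$ and $\chi_2$ equals $-\chi_1-\chi_2$. There are exactly three vertices, and $\dim\mathfrak a=2$. ∎

### 4.3. Two consequences

The origin is the barycenter of $\Pi$, so no $\chi_i$ is zero. The point $-\chi_1$ has barycentric coordinates $(-\frac13,\frac23,\frac23)$, so it lies outside $\Pi$. The same holds for the other vertices, and therefore

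$$-\chi_i\ \text{ is not a weight of } W. \tag{4.2}$$

**Corollary 4.3.** *The group $G$ is almost simple, and $\Gamma$ is a Kazhdan group.*

*Proof.* Otherwise $G$ has two factors of rank one. Its Weyl group then contains $-\mathrm{Id}$. Since the Weyl group permutes the weights, this contradicts (4.2). ∎

Consider the $\Gamma$-invariant vector space
$$V=\{v\in W:\ v\wedge\tau=0\ \text{ for every periodic class }\tau\text{ in }W\text{ or in }H^4(M,\mathbf R)\}.$$

**Corollary 4.4.** *The class $\alpha=v_1+v_2+v_3$ is nef, satisfies $\alpha^3>0$, and lies in $V$.*

*Proof.* We have $\alpha^3\ge6\,v_1v_2v_3>0$. A periodic class $\tau\in W$ has weight $0$, so $v_i\wedge\tau=0$ by (4.1) and (4.2). A periodic class in $H^4(M,\mathbf R)$ defines a $G$-invariant linear form on $W$. This form vanishes on $v_i$ because $\chi_i\ne0$. ∎

## 5. Construction of the torus

We shall use the regularized maximum $\widetilde{\max}(s,t)$. This is a smooth convex function, nondecreasing in each variable, which commutes with adding a constant to both variables and equals $\max(s,t)$ when $|s-t|\ge1$. If the forms $i\partial\bar\partial\varphi_1$ and $i\partial\bar\partial\varphi_2$ have a common lower bound, then $i\partial\bar\partial\,\widetilde{\max}(\varphi_1,\varphi_2)$ has the same lower bound.

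### 5.1. An invariant polar set

Call a proper analytic subset $Z\subset M$, possibly empty, **polar** if (2.1) holds for some $\varphi$, some $\delta>0$, and some smooth closed $(1,1)$-form $\theta$ whose class is nef and lies in $V$. Polar sets exist by Corollary 4.4 and Theorem 2.3. The notion does not depend on $\omega$, so $\Gamma$ permutes them.

**Lemma 5.1.** *There is a $\Gamma$-invariant polar set.*

*Proof.* Let $Z_1,Z_2$ be polar, with data $(\theta_j,\varphi_j)$ and the same $\delta$. The class of $\theta_j$ is nef. After changing its representative, and changing $\varphi_j$ by a smooth function on $M$, we may assume that $\theta_j\ge-\frac\delta2\omega$. Then $\theta=\theta_1+\theta_2$ satisfies
$$\theta+i\partial\bar\partial\varphi_j\ge\tfrac\delta2\,\omega\quad\text{on }M\setminus Z_j,\qquad j=1,2.$$
The function $\widetilde{\max}(\varphi_1,\varphi_2)$ equals $\varphi_2$ near $Z_1\setminus Z_2$ and $\varphi_1$ near $Z_2\setminus Z_1$. It is therefore smooth outside $Z_1\cap Z_2$, satisfies the same inequality there, and tends to $-\infty$ along $Z_1\cap Z_2$. So $Z_1\cap Z_2$ is polar.

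Decreasing sequences of analytic subsets of $M$ are stationary. Hence there is a smallest polar set, and it is $\Gamma$-invariant. ∎

Fix such a set $Z$, with data $(\theta,\varphi)$. Put $\beta=[\theta]\in V$ and $U=M\setminus Z$. By Corollary 4.3 and Proposition 3.2, $Z$ consists of finitely many points and disjoint planes $S_j\simeq\mathbb P^2$. The classes $s_j=[S_j]\in W$ are periodic.

### 5.2. Contraction

**Lemma 5.2.** *The normal bundle of $S_j$ is $\mathcal O(-r_j)$ with $r_j>0$. There is a bimeromorphic morphism $\pi:M\to M_0$ onto a complex orbifold which contracts each $S_j$ to a point and is an isomorphism elsewhere.*

*Proof.* We drop the index $j$. Since $\alpha\in V$, we have $\alpha\wedge s=0$. Since $s\ne0$ and $\alpha^3>0$, the classes $\alpha$ and $s$ are independent. Lemma 2.2 with $x=\kappa$ then forces
$$\int_S\kappa\wedge c_1(N_S)=\kappa s^2<0.$$
So $N_S=\mathcal O(-r)$ with $r>0$.

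Let $\Omega$ be a tubular neighborhood of $S$. Then $\Omega\setminus S$ retracts onto the lens space $\mathbb S^5/\mu_r$, whose fundamental group is cyclic of order $r$ and generated by a small loop around $S$. The universal cover of $\Omega\setminus S$ thus extends to a cyclic cover $\tilde\Omega\to\Omega$, given along $S$ by $(x,y,w)\mapsto(x,y,w^r)$ in local coordinates.

The manifold $\tilde\Omega$ is smooth, and the preimage of $S$ is a plane with normal bundle $\mathcal O(-1)$. Such a plane can be blown down to a smooth point [Na]. The deck group $\mu_r$ acts on the blow-down. It acts freely outside that point, and linearly in suitable coordinates around it, by Cartan's lemma. The quotient is the required contraction of $\Omega$. ∎

The set $F=\pi(Z)$ is finite, and we identify $M_0\setminus F$ with $U$. The action of $\Gamma$ descends to $M_0$. By the Gysin sequence,

$$\ker\big(H^2(M,\mathbf R)\to H^2(U,\mathbf R)\big)\ \text{ is spanned by the }s_j. \tag{5.1}$$

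**Lemma 5.3.** *There is an orbifold Kähler form $\omega_0$ on $M_0$ with $\pi^*[\omega_0]=\beta$.*

*Proof.* We modify the Kähler form $\theta+i\partial\bar\partial\varphi$ of $U$ near each point of $F$. Take a chart $\mathbb B/\mu_r$ centered at that point and containing no other point of $F$. Here $\mathbb B\subset\mathbf C^3$ is the unit ball, $r\geq1$, and $\mu_r$ acts unitarily.

In dimension $3$, both $H^1(\mathbb B\setminus\{0\},\mathcal O)$ and $H^2(\mathbb B\setminus\{0\},\mathbf R)$ vanish. So our form lifts to $i\partial\bar\partial u$, with $u$ smooth and strictly plurisubharmonic on $\mathbb B\setminus\{0\}$. By averaging, we take $u$ to be $\mu_r$-invariant. The maximum principle on complex lines that miss $0$ shows that $u$ is bounded above near $0$.

Let $\psi$ be a radial cut-off function with compact support in $\mathbb B$, equal to $1$ near $0$. For small $t>0$, the function $u_1=u+t\psi\log|z|$ is strictly plurisubharmonic on $\mathbb B\setminus\{0\}$ and tends to $-\infty$ at $0$. For large $R$, the function
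$$\widetilde{\max}(u_1,\,|z|^2-R)$$
equals $u_1$ near the sphere $|z|=\frac12$ and equals $|z|^2-R$ near $0$. Use it inside this sphere, and use $u_1$ outside. The result is an invariant, smooth, strictly plurisubharmonic function on $\mathbb B$ that agrees with $u$ near the boundary.

We obtain an orbifold Kähler form $\omega_0$ such that $\omega_0-\theta$ is exact on $U$. By (5.1), $\pi^*[\omega_0]-\beta=\sum a_js_j$. Multiply by $s_j^2$. The left side gives $0$, because $\pi$ contracts $S_j$ and $\beta\in V$. The right side gives $a_jr_j^2$. So all the $a_j$ vanish. ∎

### 5.3. Flatness

**Proposition 5.4.** *The orbifold $M_0$ is isomorphic to $\mathbf C^3/\Delta$, where $\Delta$ is a discrete cocompact subgroup of $\mathrm U(3)\ltimes\mathbf C^3$.*

*Proof.* Let $c_1,c_2\in H^*(M_0,\mathbf R)$ be the orbifold Chern classes. The links of the points of $F$ are rational homology $5$-spheres, so restriction to $U$ is injective on $H^q(M_0,\mathbf R)$ for $q\le4$. Since $c_1$ and $c_2$ restrict to the Chern classes of $U$, they are $\Gamma$-invariant. By (5.1), $\pi^*c_1$ differs from $c_1(M)$ by a combination of the $s_j$, so it lies in $W$. Since $\pi^*[\omega_0]\in V$, we get
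$$c_1\cdot[\omega_0]^2=0,\qquad c_1^2\cdot[\omega_0]=0,\qquad c_2\cdot[\omega_0]=0.$$
The Hodge index theorem holds on compact Kähler orbifolds [Ba], so the first two equalities give $c_1=0$.

By Yau's theorem for orbifolds [Ca], every Kähler class on a compact Kähler orbifold with $c_1=0$ contains a Ricci flat metric. Let $\omega_1\in[\omega_0]$ be this metric. Pointwise, $c_2(\omega_1)\wedge\omega_1$ is a positive constant times $|\mathrm{Rm}|^2\omega_1^3$, where $\mathrm{Rm}$ is the curvature tensor [Ko, Chapter IV, §4]. The third equality therefore shows that $\omega_1$ is flat.

A connected compact flat orbifold is the quotient of Euclidean space by a discrete group of isometries [BH, Chapter III.G]. These isometries preserve the complex structure, which is parallel. ∎

### 5.4. Lifting the action

By Bieberbach's theorem [Wo, Chapter 3], the translations in $\Delta$ form a lattice $\Lambda\subset\mathbf C^3$, which is a characteristic subgroup of finite index. Put $A=\mathbf C^3/\Lambda$, and let $\epsilon:A\to M_0$ be the quotient map.

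The preimage of $U$ in $\mathbf C^3$ is the complement of a discrete set, so it is the universal cover of $U$. Each $\rho(\gamma)$ lifts to an automorphism of this cover that normalizes $\Delta$, hence $\Lambda$. By Hartogs' theorem the lift extends to an automorphism of $\mathbf C^3$, and so it induces an automorphism of $A$. All such automorphisms form a group $\hat\Gamma$, with an exact sequence
$$1\to\Delta/\Lambda\to\hat\Gamma\to\rho(\Gamma)\to1.$$

The finite group $\Delta/\Lambda$ acts faithfully on $\Lambda=H_1(A,\mathbf Z)$, hence on $\Lambda/3\Lambda$ by Minkowski's lemma. So the kernel of $\hat\Gamma\to\mathrm{GL}(\Lambda/3\Lambda)$ maps isomorphically onto a finite index subgroup of $\rho(\Gamma)$. Inverting this isomorphism gives a morphism $\eta:\Gamma_0\to\mathrm{Aut}(A)$ that lifts the action of a finite index subgroup $\Gamma_0\subset\Gamma$. This proves assertion (1) of Theorem A.

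## 6. The group and the lattice

### 6.1. The group

Let $\ell:\Gamma_0\to\mathrm{GL}(\Lambda)\cap\mathrm{GL}_3(\mathbf C)$ be the linear part of $\eta$. Its image is infinite, because $\eta(\Gamma_0)$ is infinite and the group of translations is small. Apply Theorem 2.4 to $\ell$. The representation $\hat\ell$ takes its values in $\mathrm{GL}_3(\mathbf C)$ by (b), and it embeds $\mathfrak g$ into $\mathfrak{sl}_3(\mathbf C)$ by (c).

The complex subalgebra $\mathfrak g+i\mathfrak g$ is a quotient of $\mathfrak g\otimes\mathbf C$, so it is semi-simple. It is not a copy of $\mathfrak{sl}_2(\mathbf C)$, whose real rank is $1$. Hence it is $\mathfrak{sl}_3(\mathbf C)$. Now $\mathfrak g\cap i\mathfrak g$ is an ideal of the simple algebra $\mathfrak g$. So $\mathfrak g$ is either $\mathfrak{sl}_3(\mathbf C)$ or a real form of it, and a real form of real rank $2$ is split. In a suitable basis of $\mathbf C^3$ we therefore have
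$$\hat\ell(G)=\mathrm{SL}_3(\mathbf K),\qquad \mathbf K=\mathbf R\text{ or }\mathbf C.$$

The complex matrices $c(\gamma)=\hat\ell(\gamma)^{-1}\ell(\gamma)$ commute with $\mathrm{SL}_3(\mathbf K)$, so they are scalar. By property (T), they form a finite group. After shrinking $\Gamma_0$, we have $\ell=\hat\ell$ on $\Gamma_0$. Then $\Gamma_1=\hat\ell(\Gamma_0)$ is a lattice in $\mathrm{SL}_3(\mathbf K)$ that preserves $\Lambda$.

### 6.2. The lattice and the torus

Let $\mathcal B\subset\mathrm{End}_{\mathbf Q}(\Lambda\otimes\mathbf Q)$ be the $\mathbf Q$-algebra spanned by $\Gamma_1$. Then $\mathcal B\otimes\mathbf R$ is the real span of $\Gamma_1$, which is $\mathrm{Mat}_3(\mathbf K)$ by Borel density. So $\mathcal B$ is a simple algebra of dimension $9$ over its center $k$, and $k\otimes\mathbf R=\mathbf K$. Thus $k=\mathbf Q$ if $\mathbf K=\mathbf R$, and $k$ is imaginary quadratic if $\mathbf K=\mathbf C$.

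Since $3$ is prime, Wedderburn's theorem shows that $\mathcal B$ is a division algebra or is isomorphic to $\mathrm{Mat}_3(k)$. It is not a division algebra, because its module $\Lambda\otimes\mathbf Q$ has dimension $6<9$ over $\mathbf Q$. By the Skolem–Noether theorem, after a conjugation in $\mathrm{GL}_3(\mathbf K)$ we have $\mathcal B=\mathrm{Mat}_3(k)$.

The order $\mathcal R=\mathcal B\cap\mathrm{End}(\Lambda)$ contains $\Gamma_1$. Choose $n\geq1$ with $n\mathcal R\subset\mathrm{Mat}_3(\mathcal O_k)$. The elements of $\Gamma_1$ congruent to $1$ modulo $n\mathcal R$ form a finite index subgroup, contained in $\mathrm{SL}_3(\mathcal O_k)$. This subgroup is a lattice in $\mathrm{SL}_3(\mathbf K)$, so it also has finite index in the discrete group $\mathrm{SL}_3(\mathcal O_k)$. This proves assertion (2).

Finally, $\mathcal B\subset\mathrm{End}(A)\otimes\mathbf Q$. The three diagonal matrix units split $A$, up to isogeny, into three elliptic curves. The other matrix units give isogenies between these curves. This proves assertion (3) and completes the proof of Theorem A. ∎

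## 7. Complement: connected groups

We now prove Theorem B. By Theorem A, we may assume that the lattice acts through $\mathrm{Aut}(M)^0$, which is then not small. By the Levi decomposition, some simply connected simple complex group $H$ of rank at least $2$ acts nontrivially on $M$. Let $\mathfrak h$ be its Lie algebra.

The flag manifolds of such groups in dimensions $1$ to $3$ are $\mathbb P^2$, $\mathbb P^3$, $Q_3$ and $\mathbb P(T\mathbb P^2)$. If $H$ is transitive, the Borel–Remmert theorem shows that $M$ is one of the last three. Assume from now on that $H$ is not transitive.

### 7.1. Stabilizers

A maximal subalgebra of $\mathfrak h$ is parabolic or semi-simple [Bou, §10]. A semi-simple one acts faithfully and orthogonally on its complement for the Killing form. If its codimension were at most $3$, we would get $\dim\mathfrak h\le6$, which is false. So every proper subalgebra of codimension at most $3$ lies in a proper parabolic subalgebra.

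Some orbit has dimension at most $2$. If it is not a point, $H$ has a flag manifold of dimension $1$ or $2$, so $H=\mathrm{SL}_3(\mathbf C)$. At a fixed point, the action is locally linearizable. Then again $H=\mathrm{SL}_3(\mathbf C)$, and the local model is the standard representation or its dual. In particular, fixed points are isolated.

Let $P=\mathrm{GL}_2(\mathbf C)\ltimes\mathbf C^2$ be a maximal parabolic subgroup. Its derived group $P'$ is the stabilizer of a vector or of a linear form. A subalgebra of codimension one in $\mathfrak p$ contains $\mathbf C^2$, since otherwise it would meet $\mathbf C^2$ in a $\mathfrak{gl}_2$-invariant line. It is therefore $\mathfrak p'$ or a Borel subalgebra. A Borel stabilizer would give a compact open orbit, which is excluded. So the stabilizer of each non-fixed point lies between $P'$ and $P$ for some $P$, and its derived group is $P'$.

### 7.2. The manifold

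Consider the standard subgroup $\mathrm{SL}_2(\mathbf C)\subset H$. Its fixed set is a nonempty compact submanifold. At each point of this set its tangent representation is $\mathbf C^2\oplus\mathbf C$, so the set is a curve. Only two of the groups $P'$ contain $\mathrm{SL}_2(\mathbf C)$. Hence a component $B$ of the curve is fixed pointwise by one of them, and the corresponding $P$ acts on $B$ through $P/P'\simeq\mathbf C^*$. Consider
$$f:H\times_PB\to M,\qquad[g,b]\mapsto g(b).$$
If $b\in B$ is not fixed by $H$ and $g(b)\in B$, then $g$ normalizes $P'$, so $g\in P$. Thus $f$ is surjective, and is an isomorphism over the complement of the fixed points of $H$.

Suppose that $\mathbf C^*$ acts trivially on $B$. The linear model shows that $B$ contains no fixed point of $H$, so $M\simeq\mathbb P^2\times B$.

Otherwise $\mathbf C^*$ acts on $B$ neither trivially nor transitively, so $B\simeq\mathbb P^1$. Then $H\times_PB=\mathbb P(\mathcal O\oplus\mathcal O(m))$ with $m\geq1$, and its two invariant sections have normal bundles $\mathcal O(\pm m)$. If $H$ has no fixed point, $f$ is an isomorphism. Over a fixed point, the linear model shows that $f$ is the blow-up of that point. In that case $m=1$, only the negative section is contracted, and $M\simeq\mathbb P^3$. ∎

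## References

[Ba] W. L. Baily, *The decomposition theorem for V-manifolds*, Amer. J. Math. 78 (1956).

[BHV] B. Bekka, P. de la Harpe, A. Valette, *Kazhdan's property (T)*, Cambridge University Press, 2008.

[BR] A. Borel, R. Remmert, *Über kompakte homogene Kählersche Mannigfaltigkeiten*, Math. Ann. 145 (1962).

[Bo] S. Boucksom, *Divisorial Zariski decompositions on compact complex manifolds*, Ann. Sci. École Norm. Sup. 37 (2004).

[Bou] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitre VIII, Hermann, 1975.

[BH] M. Bridson, A. Haefliger, *Metric spaces of non-positive curvature*, Springer, 1999.

[Ca] F. Campana, *Orbifoldes à première classe de Chern nulle*, in The Fano Conference, Univ. Torino, 2004.

[CZ1] S. Cantat, A. Zeghib, *Holomorphic actions of higher rank lattices in dimension three*, arXiv:0909.1406.

[CZ2] S. Cantat, A. Zeghib, *Holomorphic actions, Kummer examples, and Zimmer program*, Ann. Sci. École Norm. Sup. 45 (2012); arXiv:1011.4768.

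[DP] J.-P. Demailly, M. Păun, *Numerical characterization of the Kähler cone of a compact Kähler manifold*, Ann. of Math. 159 (2004).

[DS] T.-C. Dinh, N. Sibony, *Groupes commutatifs d'automorphismes d'une variété kählérienne compacte*, Duke Math. J. 123 (2004).

[Fu] A. Fujiki, *On automorphism groups of compact Kähler manifolds*, Invent. Math. 44 (1978).

[GHW] E. Guentner, N. Higson, S. Weinberger, *The Novikov conjecture for linear groups*, Publ. Math. IHÉS 101 (2005).

[Ko] S. Kobayashi, *Differential geometry of complex vector bundles*, Princeton University Press, 1987.

[Li] D. Lieberman, *Compactness of the Chow scheme: applications to automorphisms and deformations of Kähler manifolds*, in Fonctions de plusieurs variables complexes III, Springer, 1978.

[Ma] G. A. Margulis, *Discrete subgroups of semisimple Lie groups*, Springer, 1991.

[Mi] Y. Miyaoka, *Extension theorems for Kähler metrics*, Proc. Japan Acad. 50 (1974).

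[Mo] D. Witte Morris, *Introduction to arithmetic groups*, Deductive Press, 2015.

[Na] S. Nakano, *On the inverse of monoidal transformation*, Publ. RIMS 6 (1970/71); supplement with A. Fujiki, Publ. RIMS 7 (1971/72).

[Wo] J. A. Wolf, *Spaces of constant curvature*, fifth edition, Publish or Perish, 1984.

[Zha] D.-Q. Zhang, *$n$-dimensional projective varieties with the action of an abelian group of rank $n-1$*, Trans. Amer. Math. Soc. 368 (2016); arXiv:1412.5779.

[Zho] G. Zhong, *Existence of the equivariant minimal model program for compact Kähler threefolds with the action of an abelian group of maximal rank*, arXiv:2203.07243.
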